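\documentclass[oneside,english]{article}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{babel}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Sample path large deviations for occupation times of Poisson and equilibrium branching systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove full sample path large deviation principles for the occupation time of a critical branching system of symmetric $\alpha$-stable particles in $\R^d$, $\alpha<d\le2\alpha$, started from a Poisson field or from equilibrium. For $d<2\alpha$ the speed is $T^{d/\alpha-1}$. The two initial states then have different rate functions, which are nonlinear counterparts of the sub-fractional and fractional Brownian limits of the fluctuations. For $d=2\alpha$ the speed is $T/\log T$ and the rate function is a squared Hellinger distance. We also find the necessary and sufficient condition on the branching law for these principles to hold. It is weaker than the existence of an exponential moment.
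\end{abstract}

AMS subject classification: primary 60F10, 60J80, secondary 35K58\\

Key words: Large deviation principle; Occupation time; Branching particle system; Equilibrium distribution; Semilinear equation; Blow-up.

\section{Introduction}

We study a population in $\R^d$ whose members follow independent symmetric $\alpha$-stable L\'evy processes, $0<\alpha\le2$. At rate $V>0$ each member is replaced by a random number of children with mean one. For $d>\alpha$ the time spent by the population in a bounded set grows linearly, and the Gaussian fluctuations around this growth are known at the level of processes \cite{BGT2,BGT3,M1,M2}. Here we find the exponential cost of an arbitrary trajectory of the occupation time, however far it lies from the mean. We do so in all dimensions $\alpha<d\le2\alpha$, where the cost grows more slowly than time. The setting is that of Mi\l{}o\'s \cite{M1}. Earlier work on large deviations is discussed in Remark \ref{rem:lit}.

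\subsection{Branching law}

Let $\xi$ be the number of children and $F$ its generating function. We always assume
\[
F'(1)=1,\qquad 0<M:=F''(1)<\infty,
\]
and we put $b=VM/2$. The speed of large deviations will be
\[
a_T=T^{d/\alpha-1}\quad(\alpha<d<2\alpha),\qquad a_T=T/\log T\quad(d=2\alpha),
\]
for $T\ge3$. The relevant tail condition is
\begin{equation}
\lim_{k\to\infty}a_k^{-1}\log\PP(\xi>k)=-\infty. \tag{T}
\end{equation}
It holds whenever $\xi$ has an exponential moment. For Brownian particles in $\R^3$ it says that $\E e^{A\sqrt\xi}<\infty$ for every $A$.

\subsection{Equilibrium distribution}

Let $N^{Poiss}$ be the empirical process of the system started from a Poisson field with Lebesgue intensity $\lambda$. For $d>\alpha$, $N^{Poiss}_t$ converges in law as $t\to\infty$ to a random measure with intensity $\lambda$, called the equilibrium (see \cite{GW,M1}). The system started from it is denoted by $N^{eq}$. We treat both systems together, using the parameter
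\[
\tau=1\ \text{ for }N=N^{Poiss},\qquad \tau=\infty\ \text{ for }N=N^{eq}.
\]
It is the age of the system at time $T$, in units of $T$.

\subsection{General concepts and notation}

The stable process started at $x$ is $\eta^x$, its density is $p_t$ and its semigroup is $\T_t$, with $\widehat{p_t}(z)=e^{-t|z|^\alpha}$. We write $\|\cdot\|_r$ for $L^r$ norms, and also $\|\cdot\|_1$ for total variation. For a family of functions or finite measures $\sigma_s$ which vanishes for very negative $s$, let
\[
\G\sigma(t)=\int_{-\infty}^t\T_{t-s}\sigma_s\,ds .
\]

Fix a bounded Borel function $\varphi\ge0$ with bounded support and $\la\lambda,\varphi\ra=1$. The rescaled occupation time process and its derivative measure are
\[
Y_T(t)=\frac1T\int_0^{Tt}\la N_s,\varphi\ra\,ds,\qquad Z_T(dt)=dY_T(t),\qquad t\in[0,1].
\]
Thus $\E Y_T(t)=t$. We regard $Z_T$ as an element of $\M$, the space of finite nonnegative measures on $[0,1]$ with the weak topology. Time runs backwards in all our equations, so we pair measures with functions by
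\[
[\mu,\theta]=\int_{[0,1]}\theta(1-t)\,\mu(dt).
\]
A family satisfies the \emph{large deviation principle} (LDP) with rate function $I$ if $a_T^{-1}$ times the logarithm of its probability of lying in a set has $\liminf$ at least $-\inf I$ for every open set, and $\limsup$ at most $-\inf I$ for every closed set. The function $I$ is \emph{good} if its level sets are compact. The letters $c,C$ denote constants which may change from line to line.

\subsection{The limit equation}

Let $\alpha<d<2\alpha$ and put
\[
\gamma=\frac d\alpha-1\in(0,1),\qquad \kappa=\frac d{2\alpha}\in\Big(\frac12,1\Big).
\]
For $0<t_0\le\infty$ let $\X_{t_0}$ be the Banach space of continuous maps $f:[0,t_0]\cap\R\to L^2(\R^d)$ with
\[
\|f\|_*=\sup_t\,(1+t)^\kappa\|f(t)\|_2<\infty .
\]
Given a bounded Borel function $\theta$ on $[0,1]$, extended by zero, we consider the equation
\begin{equation}\label{eq:v}
v=g_\theta+b\,\G(v^2),\qquad g_\theta(t)=\int_0^t\theta(s)p_{t-s}\,ds .
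\end{equation}
It is the integral form of $\partial_tv=-(-\Delta)^{\alpha/2}v+bv^2+\theta(t)\delta_0$, $v(0)=0$. Solutions may blow up. Let $D_\tau$ be the set of $\theta$ for which \eqref{eq:v} has a solution $v_\theta\in\X_\tau$; this solution is unique. For such $\theta$ and $t\le\tau$ let
\begin{equation}\label{eq:Lambda}
\Lambda_t(\theta)=\int_0^t\theta(s)\,ds+b\int_0^t\|v_\theta(s)\|_2^2\,ds .
\end{equation}
For finite $t$ this is the mass $\la\lambda,v_\theta(t)\ra$. Real numbers are identified with constant functions on $[0,1]$.

\section{Large deviation theorems}

We begin with the intermediate dimensions.

\begin{thm}\label{thm:path}
Assume $\alpha<d<2\alpha$ and \textup{(T)}. For $N=N^{Poiss}$ and for $N=N^{eq}$, the processes $Y_T$ satisfy the LDP in $C[0,1]$, with the uniform norm and speed $T^{d/\alpha-1}$. The rate function is good and convex. It equals
\[
I_\tau(f)=\sup\big\{[df,\theta]-\Lambda_\tau(\theta):\ \theta\in D_\tau\cap C[0,1]\big\}
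\]
if $f$ is nondecreasing and $f(0)=0$, and $+\infty$ otherwise.
\end{thm}

At a single time we can say more. In particular, every deviation is strictly cheaper in equilibrium than under the Poisson start.

\begin{thm}\label{thm:single}
Assume $\alpha<d<2\alpha$. The constants in $D_\tau$ form an interval $(-\infty,\theta_\tau)$ with $0<\theta_\tau<\infty$. The function
\[
J(m)=J_\tau(m)=\sup_{\theta<\theta_\tau}\big(\theta m-\Lambda_\tau(\theta)\big)
\]
is finite, real analytic and strictly convex on $(0,\infty)$. Moreover $J_\tau(m)/m\to\theta_\tau$ as $m\to\infty$, and $J_\infty(m)<J_1(m)$ for all positive $m\ne1$. Under \textup{(T)},
\begin{align}
\lim_{T\to\infty}a_T^{-1}\log\PP(Y_T(1)\ge m)&=-J(m),\qquad m>1,\label{eq:up}\\
\lim_{T\to\infty}a_T^{-1}\log\PP(Y_T(1)\le m)&=-J(m),\qquad 0<m<1.\label{eq:low}
\end{align}
\end{thm}

In the critical dimension the initial state is forgotten and the rate function is explicit.

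\begin{thm}\label{thm:crit}
Assume $d=2\alpha$ and \textup{(T)}, and let
\[
\beta=\frac{VM}{2^d\pi^{d/2}\alpha\,\Gamma(d/2)} .
\]
For $N=N^{Poiss}$ and for $N=N^{eq}$, the measures $Z_T$ satisfy the LDP in $\M$ with speed $T/\log T$ and good rate function
\[
I(\mu)=\frac1\beta\Big(\int_0^1\big(\sqrt{\rho(t)}-1\big)^2dt+\mu_s([0,1])\Big),
\]
where $\mu=\rho\,dt+\mu_s$ is the Lebesgue decomposition. Formulas \eqref{eq:up} and \eqref{eq:low} hold with $J(m)=(\sqrt m-1)^2/\beta$.
\end{thm}

The last theorem shows that (T) is the exact condition.

\begin{thm}\label{thm:sharp}
Let $\alpha<d\le2\alpha$, and let $N$ be $N^{Poiss}$ or $N^{eq}$.
\begin{enumerate}
\item Formula \eqref{eq:low} holds for every critical law with $0<M<\infty$.
\item If \textup{(T)} fails, then \eqref{eq:up} fails for large $m$. This happens for every $\varphi$ if $d<2\alpha$, and for some $\varphi$ if $d=2\alpha$.
\end{enumerate}
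Hence \textup{(T)} is necessary and sufficient for the conclusion of Theorem \ref{thm:path}, respectively Theorem \ref{thm:crit}, to hold for all $\varphi$.
\end{thm}

\begin{rem}
For $d<2\alpha$ the quadratic term of $\Lambda_\tau$ at zero is $b\int_0^\tau\|g_\theta(t)\|_2^2dt$. It equals
\[
\frac{b\,p_1(0)}{2\gamma}\int_0^1\!\!\int_0^1\theta(1-s)\theta(1-t)\Big(|s-t|^{-\gamma}-\mathbf 1_{\{\tau=1\}}(s+t)^{-\gamma}\Big)ds\,dt .
\]
Up to a constant, the kernel is the mixed derivative of the covariance of sub-fractional ($\tau=1$) or fractional ($\tau=\infty$) Brownian motion. These are the two limits in \cite{M1}. Theorem \ref{thm:single} shows where the Gaussian description ends, since $J$ grows only linearly. For $d=2\alpha$ jumps of the occupation time have finite cost, so there is no LDP with a good rate function in $C[0,1]$.
\end{rem}

\begin{rem}\label{rem:space}
The spatial structure stays trivial at the scale of large deviations. Under (T), if $Z_T'$ is defined by another function $\varphi'$, then for all $\chi\in C[0,1]$ and $\eps>0$
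\[
a_T^{-1}\log\PP\big(|[Z_T,\chi]-[Z'_T,\chi]|>\eps\big)\to-\infty .
\]
This follows from Chebyshev's inequality and Propositions \ref{prop:int} and \ref{prop:crit}, applied to $\Phi(t,x)=r\chi(t)(\varphi-\varphi')(x)$ with arbitrary $r\in\R$. The proof of Lemma \ref{lem:approx} applies to the pair $(Z_T,Z_T')$ without change.
\end{rem}

\begin{rem}\label{rem:lit}
The subject goes back to Cox and Griffeath \cite{CG}, who considered binary branching Brownian motion. The closest earlier work is that of Iscoe and Lee \cite{IL}. It treats the occupation time at a single time, for Brownian motion in dimensions $3$ and $4$, by means of semilinear equations. We claim no novelty for the speeds, or for the form of the single-time rates, in the Brownian case out of equilibrium. Test functions with integral zero are studied in \cite{LR,DR}, and a joint principle is proved in \cite{L01}. Fleischmann and Kaj \cite{FK} obtained large deviations for rescaled stable superprocesses at a fixed time, where blow-up of the cumulant equation also plays a role. For $d>2\alpha$ the speed is $T$, see \cite{L93,LiRen}; we do not treat that case. Functional large deviation bounds for subcritical systems with immigration are given in \cite{M3}, but they do not match on all sets.

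To our knowledge the following are new: the principles for whole trajectories, with matching bounds on all sets; the equilibrium case; the case $\alpha<2$; and the condition (T).
\end{rem}

\section{Proofs}

We compute the limit of the logarithmic Laplace functional and use a criterion of G\"artner--Ellis type. There are two obstacles. First, under (T) the exponential moments of $Z_T$ may be infinite. We remove this obstacle by truncating the branching law at a level that grows into the past. Second, the limit functional is finite only as long as a nonlinear equation does not blow up, and one must show that the remaining test functions reach every trajectory. This is done in Lemma \ref{lem:steep}. It uses the scale invariance of \eqref{eq:v} to bound the solution in terms of the slope of $\Lambda_\tau$.

We first collect the facts common to all proofs. The criterion is a form of Baldi's theorem \cite[Theorem 4.5.20]{DZ}. Directional derivatives are denoted by $\partial_h$.

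\begin{lem}\label{lem:GE}
Let $Z_T$ be random elements of $\M$, and let $D\subset C[0,1]$ be open and convex with $0\in D$. Suppose that for each $\theta\in D$
\[
a_T^{-1}\log\E e^{a_T[Z_T,\theta]}\to\Lambda(\theta)\in\R,
\]
and that there is $\mu_\theta\in\M$ with $\partial_h\Lambda(\theta)=[\mu_\theta,h]$ for all $h\in C[0,1]$. Let $I(\mu)=\sup_{\theta\in D}([\mu,\theta]-\Lambda(\theta))$. Suppose that each $\mu$ with $I(\mu)<\infty$ is the limit of a sequence $\mu_{\theta_n}$ with $\limsup I(\mu_{\theta_n})\le I(\mu)$. Then $Z_T$ satisfies the LDP with the good rate function $I$.
\end{lem}

\begin{proof}
A small positive constant belongs to $D$, and sets of measures of bounded mass are relatively compact. This gives exponential tightness and goodness of $I$. The upper bound for compact sets follows from Chebyshev's inequality and a finite covering. By exponential tightness it extends to closed sets.

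Since $\Lambda$ is convex, $I(\mu_\theta)=[\mu_\theta,\theta]-\Lambda(\theta)$. Tilt the law of $Z_T$ by $e^{a_T[Z_T,\theta]}$. Under the tilted law, the normalized logarithmic moment generating function of $[Z_T,h]$ converges for small $|r|$ to $\Lambda(\theta+rh)-\Lambda(\theta)$. This is differentiable at $r=0$, so $Z_T\to\mu_\theta$ in tilted probability. Undoing the tilt gives $\liminf a_T^{-1}\log\PP(Z_T\in U)\ge-I(\mu_\theta)$ for each open $U\ni\mu_\theta$. The last assumption now yields the lower bound.
\end{proof}

Next we define an auxiliary system $\tilde N$. We refer to the time $T-t$ as \emph{backward time} $t$. The system starts from the Poisson field at backward time $\tau_TT$. Here $\tau_T=1$ if $\tau=1$, and $\tau_T\to\infty$ is chosen below if $\tau=\infty$. A particle dying at backward time $t$ has $\tilde\xi$ children. With $k=T\vee t$, the variable $\tilde\xi$ is obtained from $\xi$ as follows. We put $\tilde\xi=1$ on $\{\xi>k\}$, and also on a part of $\{\xi=0\}$ of probability $\E[\xi-1;\xi>k]$. Otherwise $\tilde\xi=\xi$. This is possible because $\E(\xi-1)^+=\PP(\xi=0)$. Then
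\begin{equation}\label{eq:flag}
\E\tilde\xi=1,\qquad \E[\xi;\xi\ne\tilde\xi]=\E[\tilde\xi;\xi\ne\tilde\xi]=\E[\xi;\xi>k].
\end{equation}
Let $\tilde Z_T$ be defined from $\tilde N$ in the same way as $Z_T$ from $N$.

\begin{lem}\label{lem:approx}
Assume \textup{(T)}. For a suitable choice of $\tau_T$, the families $Z_T$ and $\tilde Z_T$ are exponentially equivalent in $\M$ with the bounded Lipschitz metric. Hence an LDP with a good rate function for $\tilde Z_T$ carries over to $Z_T$.
\end{lem}

\begin{proof}
Let $Z^S_T$ correspond to the untruncated system started from the Poisson field at time $-S$. Fix $T$ and a continuous $\theta\ge0$. By the branching property, $\E e^{-[Z_T^S,\theta]}=\E e^{-\la N^{Poiss}_S,f\ra}$ for a function $f\ge0$, which is integrable by Jensen's inequality. All the measures involved have intensity $\lambda$, so we may approximate $f$ in $L^1$ by continuous functions with compact support. It follows that, as $S\to\infty$, $Z_T^S$ converges in law to the variable $Z_T$ of the equilibrium system. For $\tau=\infty$ choose $\tau_T\ge T$ so large that, for $S=(\tau_T-1)T$, the Prokhorov distance of the two laws is below $e^{-T^2}$. By Strassen's coupling theorem $Z_T^S$ and $Z_T$ are exponentially equivalent. For $\tau=1$ take $S=0$.

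Now build the systems behind $Z_T^S$ and $\tilde Z_T$ from the same motions, lifetimes and pairs $(\xi,\tilde\xi)$. A particle present in only one of them has an ancestor with $\xi\ne\tilde\xi$. Both systems are critical and have mean measure $\lambda$ at all times. So a first moment computation and \eqref{eq:flag} give
\[
\E\|Z^S_T-\tilde Z_T\|_1\le2V\int_0^\infty\E[\xi;\xi>T\vee t]\,dt=2V\,\E[\xi^2;\xi>T].
\]
By (T), the right side is $o(e^{-Aa_T})$ for every $A$. Markov's inequality gives the exponential equivalence, and the last claim is \cite[Theorem 4.2.13]{DZ}.
\end{proof}

Let $F_t$ be the generating function of $\tilde\xi$ at backward time $t$, and put
\[
H_t(u)=V\big(F_t(1+u)-1-u\big)=V\,\E\big[(1+u)^\xi-1-\xi u;\ \xi\le T\vee t\big].
\]

\begin{fact}\label{fact:H}
Assume \textup{(T)} and fix $A$. Then $H_t(u)=(b+o(1))u^2$ as $T\to\infty$, uniformly in $t$ and in $|u|\le Aa_k/k$, where $k=T\vee t$.
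\end{fact}

\begin{proof}
By Taylor's formula,
\[
H_t(u)=Vu^2\,\E\Big[\xi(\xi-1)\int_0^1(1-r)(1+ru)^{\xi-2}dr;\ \xi\le k\Big].
\]
The ratio $a_k/k$ decreases to zero. So $u\to0$ uniformly, and $|1+ru|^{\xi-2}\le e^{Aa_\xi}$ for $3\le\xi\le k$. By (T) we have $\E[\xi^2e^{Aa_\xi};\xi\ge3]<\infty$, and dominated convergence applies.
\end{proof}

Let $\Phi$ be a bounded Borel function on $\R\times\R^d$ which vanishes outside $[-1,2]\times B$ for some ball $B$. Put $\Psi(t,x)=(a_T/T)\Phi(t/T,x)$ and
\[
\LL_T(\Phi)=a_T^{-1}\log\E\exp\int_{-T}^{\tau_TT}\la\tilde N_{T-t},\Psi(t,\cdot)\ra\,dt .
\]
If $\Phi=\theta\otimes\varphi$ and $\theta$ vanishes outside $[0,1]$, the integral equals $a_T[\tilde Z_T,\theta]$. Consider the equation
\begin{equation}\label{eq:u}
u=\G S,\qquad S(t)=\Psi(t)\big(1+u(t)\big)+H_t(u(t)),\qquad -T\le t\le\tau_TT,
\end{equation}
with $S=0$ before time $-T$. For fixed $T$ the $H_t$ are polynomials of bounded degree, with bounded coefficients and $H_t(0)=0$. So Picard iteration gives a unique local solution, continuous in $L^1\cap L^\infty$. It can be continued as long as it stays bounded.

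\begin{lem}\label{lem:laplace}
If the solution of \eqref{eq:u} exists up to time $\tau_TT$ and $|u|\le1/2$, then
\[
\LL_T(\Phi)=a_T^{-1}\int_{-T}^{\tau_TT}\la\lambda,S(t)\ra\,dt .
\]
\end{lem}

\begin{proof}
Let $\omega(t,x)\in(0,\infty]$ be the corresponding exponential moment for the family of one particle placed at $x$ at backward time $t$. Put $\mathcal E(s,t)=\exp\int_s^t(\Psi(r,\eta^x_{t-r})-V)dr$. Conditioning on the first branching gives
\[
\omega(t,x)=\E\,\mathcal E(-T,t)+V\int_{-T}^t\E\big[\mathcal E(s,t)F_s(\omega(s,\eta^x_{t-s}))\big]ds .
\]
Iterating this equation from zero counts the family trees of bounded height, so $\omega$ is its minimal nonnegative solution. By the Feynman--Kac formula, a bounded function solves it if and only if it is $1$ plus a solution of \eqref{eq:u}. Hence $\omega\le1+u$. Thus $\omega$ is bounded, and $\omega=1+u$ by uniqueness. The Poisson initial condition gives $a_T\LL_T(\Phi)=\la\lambda,u(\tau_TT)\ra$, which is the claim.
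\end{proof}

\subsection{Proof of Theorem \ref{thm:path}}

We write $D=D_\tau$ and $\Lambda=\Lambda_\tau$.

\subsubsection{The limit equation}

Since $\|p_r\|_2=Cr^{-\kappa}$, we have
\begin{equation}\label{eq:smooth}
\|\G\sigma(t)\|_2\le C\int_0^t(t-s)^{-\kappa}\|\sigma_s\|_1\,ds .
\end{equation}
Fix $p>1/(1-\kappa)$. H\"older's inequality and Fact \ref{fact:int} in the Appendix give
\begin{equation}\label{eq:bil}
\|g_\theta\|_*\le C\|\theta\|_{p},\qquad\|\G(f_1f_2)\|_*\le C\|f_1\|_*\|f_2\|_* .
\end{equation}
As $\kappa<1$, \eqref{eq:smooth} and the contraction principle give a unique local solution of \eqref{eq:v}, continuous in $L^2$. It can be continued as long as $\|v(t)\|_2$ stays bounded. On an initial interval it is bounded, with the interval and the bound depending only on $\|\theta\|_\infty$.

\begin{lem}\label{lem:open}
For each $A$ there is $\delta>0$ with the following property. If $\theta\in D$, $\|v_\theta\|_*\le A$, and $h$ is bounded with $\|h\|_p<\delta$, then $\theta+h\in D$. The maps $h\mapsto v_{\theta+h}\in\X_\tau$ and $h\mapsto\Lambda_t(\theta+h)$, $t\le\tau$, are real analytic for the norm $\|\cdot\|_p$.
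\end{lem}

\begin{proof}
The difference $z=v_{\theta+h}-v_\theta$ has to satisfy
\[
z-\G(2bv_\theta z)=g_h+b\,\G(z^2).
\]
By Fact \ref{fact:lin}(i), the operator on the left has an inverse of norm at most $C(A)$. By \eqref{eq:bil}, iteration solves the equation by a power series in $g_h$, with a radius of convergence depending only on $A$.
\end{proof}

\begin{lem}\label{lem:order}
\begin{enumerate}
\item If $\theta'\le\theta$ and $\theta\in D$, then $\theta'\in D$ and $v_{\theta'}\le v_\theta$.
\item The set $D$ is convex, and each $\Lambda_t$, $t\le\tau$, is convex and nondecreasing on $D$.
\item For $\theta\in D$, $h\ge0$ and $t\le\tau$ we have $0\le\partial_h\Lambda_t(\theta)\le C\,\partial_h\Lambda(\theta)$, where $C$ depends only on $\|\theta\|_\infty$.
\item For $\theta\in D$ we have $\partial_1^2\Lambda(\theta)>0$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) As long as $v_{\theta'}$ exists, $w=v_\theta-v_{\theta'}$ solves $w=g_{\theta-\theta'}+b\,\G((v_\theta+v_{\theta'})w)$. By Fact \ref{fact:lin}(ii), $g_{\theta'}\le v_{\theta'}\le v_\theta$. These bounds exclude blow-up and show that $v_{\theta'}\in\X_\tau$.

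(2) Let $\theta=(1-r)\theta_0+r\theta_1$ and $\bar v=(1-r)v_{\theta_0}+rv_{\theta_1}$. As long as $v_\theta$ exists, $w=\bar v-v_\theta$ solves
\[
w=b\,r(1-r)\,\G\big((v_{\theta_0}-v_{\theta_1})^2\big)+b\,\G\big((\bar v+v_\theta)w\big).
\]
So $g_\theta\le v_\theta\le\bar v$, and $\theta\in D$ as before. Integration in space gives the claims about $\Lambda_t$.

(3) The derivative $w=\partial_hv_\theta$ solves $w=g_h+\G(2bv_\theta w)$, and $\partial_h\Lambda_t(\theta)=\la\lambda,w(t)\ra$. The negative part of $v_\theta$ is at most $|g_\theta|$. Apply Fact \ref{fact:lin}(ii).

(4) Take $h=1$. The second derivative $w_2$ solves $w_2=2b\,\G(w^2)+\G(2bv_\theta w_2)$. It is not identically zero, because $w$ is not. By Fact \ref{fact:lin}(ii) it is nonnegative and its final mass is positive.
\end{proof}

By (3) and the Riesz theorem, for each $\theta\in D$ there is $\mu_\theta\in\M$ with $\partial_h\Lambda(\theta)=[\mu_\theta,h]$ for all $h\in C[0,1]$.

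\subsubsection{Steepness}

\begin{lem}\label{lem:steep}
Let $\bar\theta$ be Lipschitz on $[0,1]$ with $\bar\theta(1)\ge0$. Suppose that $r\bar\theta\in D$ for $0\le r<1$, but $\bar\theta\notin D$. Then $\frac d{dr}\Lambda(r\bar\theta)\to\infty$ as $r\uparrow1$.
\end{lem}

\begin{proof}
The derivative is nondecreasing in $r$. Suppose that it is bounded. Write $\theta=r\bar\theta$ and $v=v_\theta$. All constants below are independent of $r$ and $t$.

\emph{Step 1: masses.} By assumption $|\Lambda(\theta)|\le C$ and $|\partial_\theta\Lambda(\theta)|\le C$. Fix a constant $\eps>0$ in $D$. Convexity gives
\[
\Lambda(\eps)\ge\Lambda(\theta)+\eps\,\partial_1\Lambda(\theta)-\partial_\theta\Lambda(\theta),
\]
so $\partial_1\Lambda(\theta)\le C$. By \eqref{eq:Lambda} and Lemma \ref{lem:order}(3),
\begin{equation}\label{eq:masses}
\Lambda_t(\theta)\le C,\qquad\partial_1\Lambda_t(\theta)\le C,\qquad t<\tau .
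\end{equation}

\emph{Step 2: scaling.} For $1<c\le2$ the function $c\,v(ct,c^{1/\alpha}x)$ solves \eqref{eq:v} with the source $\theta^c(s)=c^{1-\gamma}\theta(cs)$. Its mass at time $t$ is $c^{-\gamma}\Lambda_{ct}(\theta)$. We claim that
\[
\theta^c\le\theta+C_0(c-1)\quad\text{on }[0,1].
\]
On $[0,1/c]$ this follows from the Lipschitz property. On $(1/c,1]$ we have $\theta^c=0$, while $\theta(s)\ge\theta(1)-C_0(c-1)\ge-C_0(c-1)$.

Fix $t<\tau$. For $c$ close to $1$ we have $ct<\tau$ and $\theta+C_0(c-1)\in D$. So Lemma \ref{lem:order}(1) gives
\[
c^{-\gamma}\Lambda_{ct}(\theta)\le\Lambda_t\big(\theta+C_0(c-1)\big).
\]
Equality holds at $c=1$. Taking right derivatives there and using \eqref{eq:Lambda}, we get
\[
t\big(\theta(t)\mathbf 1_{\{t<1\}}+b\|v(t)\|_2^2\big)\le\gamma\Lambda_t(\theta)+C_0\,\partial_1\Lambda_t(\theta).
\]
By \eqref{eq:masses}, $t\|v(t)\|_2^2\le C$. Together with the bound on an initial interval this gives
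\[
\|v(t)\|_2^2\le C(1+t)^{-1},\qquad t<\tau .
\]

\emph{Step 3: decay.} Insert the last bound into \eqref{eq:v}. By \eqref{eq:smooth} and Fact \ref{fact:int}, $\|v(t)\|_2\le C(1+t)^{-\kappa}\log(2+t)$. Since $2\kappa>1$, a second insertion gives $\|v\|_*\le C$. By Lemma \ref{lem:open}, $D$ contains a ball of fixed radius around each $r\bar\theta$. Hence $\bar\theta\in D$, a contradiction.
\end{proof}

\subsubsection{Convergence of the Laplace functional}

\begin{prop}\label{prop:int}
Assume $\alpha<d<2\alpha$ and \textup{(T)}. Let $\Phi$ vanish for $t\notin[0,1]$, and suppose that $\theta(t)=\la\lambda,\Phi(t,\cdot)\ra$ belongs to $D$. Then $\LL_T(\Phi)\to\Lambda(\theta)$.
\end{prop}

\begin{proof}
Let $v=v_\theta$ and
\[
v_T(t,x)=Tu(Tt,T^{1/\alpha}x),\qquad\Phi_T(t,x)=T^{d/\alpha}\Phi(t,T^{1/\alpha}x).
\]
Then \eqref{eq:u} becomes $v_T=\G S_T$ on $[0,\tau_T]$, where
\[
S_T(t)=\Phi_T(t)\big(1+v_T(t)/T\big)+T^2H_{Tt}(v_T(t)/T).
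\]
Let $A$ be a constant to be chosen. Let $t_T\le\tau_T$ be the largest time such that on $[0,t_T]$ the solution exists and
\begin{equation}\label{eq:boot}
\|v_T-v\|_*\le1,\qquad\|v_T(t)\|_\infty\le B(t):=AT^\gamma(1+t)^{\gamma-1}.
\end{equation}
We show that for large $T$ both bounds improve by a factor $2$ on $[0,t_T]$. By continuity this forces $t_T=\tau_T$.

The second bound gives $|u(t)|\le A(T\vee t)^{\gamma-1}$. So Fact \ref{fact:H} applies, and uniformly on $[0,t_T]$
\begin{equation}\label{eq:ST}
S_T=(1+o(1))\Phi_T+(b+o(1))v_T^2 .
\end{equation}
The function $\Phi_T(s)$ is bounded in $L^1$, has integral $\theta(s)$, and is supported in a ball of radius $CT^{-1/\alpha}$. By scaling and the continuity of translations in $L^2$,
\[
\|\T_r\Phi_T(s)-\theta(s)p_r\|_2\le r^{-\kappa}\zeta(rT),
\]
where $\zeta$ is bounded and tends to zero at infinity. Hence $\|\G\Phi_T-g_\theta\|_*\to0$. From \eqref{eq:ST} and \eqref{eq:bil} we obtain
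\[
\big\|(v_T-v)-b\,\G\big((v_T+v)(v_T-v)\big)\big\|_*=o(1).
\]
Fact \ref{fact:lin}(i) now gives $\|v_T-v\|_*=o(1)$ on $[0,t_T]$.

We turn to the supremum norm, using $\|p_r\|_\infty=Cr^{-1-\gamma}$. The first term in \eqref{eq:ST} contributes to $\|v_T(t)\|_\infty$ at most
\[
C\int_0^{t\wedge1}\min\big(T^{1+\gamma},(t-s)^{-1-\gamma}\big)ds\le C_0T^\gamma(1+t)^{\gamma-1},
\]
with $C_0$ independent of $A$. The second term contributes at most
\[
C\int_0^t\min\big(B(s)^2,(t-s)^{-1-\gamma}(1+s)^{-1-\gamma}\big)ds .
\]
If $t\ge2$, the part $s\le t/2$ is at most $Ct^{-1-\gamma}$. On the remaining part, and for all $s$ if $t<2$, the numbers $1+s$ and $1+t$ are comparable. This part is therefore at most
\[
C\int_0^\infty\min\big(B(t)^2,r^{-1-\gamma}(1+t)^{-1-\gamma}\big)dr=C\,B(t)^{2\gamma/(1+\gamma)}(1+t)^{-1}.
\]
Both parts are $o(B(t))$ uniformly in $t$, because $(1-\gamma)^2<1+\gamma$. With $A=4C_0$ the second bound in \eqref{eq:boot} improves by a factor $2$, and so $t_T=\tau_T$.

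By Lemma \ref{lem:laplace}, $\LL_T(\Phi)=\int_0^{\tau_T}\la\lambda,S_T(t)\ra dt$. This tends to $\Lambda(\theta)$ by \eqref{eq:ST}, because $\|v_T-v\|_*\to0$ and $2\kappa>1$.
\end{proof}

\subsubsection{Putting the results together}

We apply Lemma \ref{lem:GE} to $\tilde Z_T$ and the open convex set $D\cap C[0,1]$. Only its last assumption remains to be checked. Let $I$ be the function defined there. It is lower semicontinuous and has compact level sets.

If $I(\mu)<\infty$, then $\mu$ has no atoms. Indeed, fix $t$ and $R$. Take a continuous $h\ge0$ with $h(1-t)=R$ and $\|h\|_p$ so small that $h\in D$ and $\Lambda(h)\le1$. Then $I(\mu)\ge R\mu(\{t\})-1$.

Fix $\mu$ with $I(\mu)<\infty$. Let $P_n$ be the space of polynomials of degree at most $n$ which vanish at $1$. On $D\cap P_n$ consider the concave function
\[
\Gamma_n(\theta)=[\mu,\theta]-\Lambda(\theta)-\|\theta\|_2^2/n .
\]
We have $\Gamma_n(0)=0$ and $\Gamma_n(\theta)\le I(\mu)-\|\theta\|_2^2/n$. So some maximizing sequence converges to a point $\theta_n$ of the closure of $D\cap P_n$, with $\|\theta_n\|_2^2\le nI(\mu)$. For $r<1$ we have $r\theta_n\in D$, and by concavity $\Gamma_n(r\theta_n)\ge r\sup\Gamma_n$. If $\theta_n\notin D$, Lemma \ref{lem:steep} shows that $\Gamma_n(r\theta_n)$ is strictly decreasing for $r$ near $1$. It would then exceed its limit $\sup\Gamma_n$, which is impossible.

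So $\theta_n\in D$ is a maximizer, and
\[
[\mu,h]-[\mu_{\theta_n},h]=\frac2n\int_0^1\theta_nh\,dt,\qquad h\in P_n .
\]
For fixed $h$ the right side is $O(n^{-1/2})$. The choice $h=\theta_n$ gives
\[
I(\mu_{\theta_n})=[\mu_{\theta_n},\theta_n]-\Lambda(\theta_n)\le[\mu,\theta_n]-\Lambda(\theta_n)\le I(\mu).
\]
Thus the sequence $\mu_{\theta_n}$ is relatively compact. Each limit point has finite $I$, hence no atoms, and it agrees with $\mu$ on every $P_n$. So it equals $\mu$.

Lemmas \ref{lem:GE} and \ref{lem:approx} now give the LDP for $Z_T$ in $\M$. The measures $Z_T$, and all measures with finite $I$, are atomless. So the LDP holds in the subspace of atomless measures \cite[Lemma 4.1.5]{DZ}. On that subspace weak convergence is equivalent to uniform convergence of distribution functions. This proves Theorem \ref{thm:path}. \qed

\subsection{Proof of Theorem \ref{thm:single}}

By Lemmas \ref{lem:open} and \ref{lem:order}, the constants in $D$ form an interval $(-\infty,\theta_\tau)$ with $\theta_\tau>0$. On it $\Lambda$ is analytic and $\Lambda''>0$. Also $\Lambda'(0)=1$.

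To see that $\theta_\tau<\infty$ we use the classical blow-up argument of Kaplan and Fujita. For $\theta>0$ in $D$ and $t<1$ put $y(t)=\la p_{1-t},v_\theta(t)\ra$. By \eqref{eq:v} and Jensen's inequality,
\[
y'=\theta p_{1-t}(0)+b\la p_{1-t},v_\theta^2\ra\ge\theta p_1(0)+by^2,\qquad y(0)=0 .
\]
As $y$ is finite on $[0,1)$, we get $b\theta p_1(0)\le\pi^2/4$. Lemma \ref{lem:steep} now gives $\Lambda'(\theta)\to\infty$ as $\theta\uparrow\theta_\tau$.

Next we show that $\Lambda'(\theta)\to0$ as $\theta\to-\infty$. Let $f_n=-v_{-n}/n$. Then $0\le f_n\le g_1$, and for $t\le1$
\[
\|f_n(t)\|_1=t-bn\int_0^t\|f_n(s)\|_2^2\,ds .
\]
So $f_n\to0$ in $L^2([0,1]\times\R^d)$. By domination, $f_n\to0$ also in $L^1([0,1]\times\R^d)$. Since $\|f_n(1)\|_1\le\|f_n(t)\|_1+1-t$, it follows that $\|f_n(1)\|_1\to0$. Hence $0\ge\Lambda(-n)\ge-n\|f_n(1)\|_1=o(n)$, and convexity gives the claim.

Thus $\Lambda'$ is an analytic diffeomorphism of $(-\infty,\theta_\tau)$ onto $(0,\infty)$, and $J'$ is its inverse. This gives the regularity of $J$ and its slope at infinity.

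Let $m\ne1$. The supremum defining $J_\infty(m)$ is attained at some $\theta\ne0$ in $D_\infty\subset D_1$. As $\Lambda_1$ is strictly increasing, $\Lambda_1(\theta)\ne0$, so $v_\theta(1)\ne0$. By \eqref{eq:Lambda}, $\Lambda_\infty(\theta)>\Lambda_1(\theta)$. Hence $J_\infty(m)<J_1(m)$.

Finally, $I(\mu)\ge J(m)$ whenever $\mu$ has mass $m$. For $m>0$ equality holds at $\mu=\mu_\theta$, where $\Lambda'(\theta)=m$. Now \eqref{eq:up} and \eqref{eq:low} follow from Theorem \ref{thm:path}, since $J$ is continuous on $(0,\infty)$ and monotone on each side of $1$. \qed

\subsection{Proof of Theorem \ref{thm:crit}}

Here $d=2\alpha$. We put $L=\log T$. Note that $\beta=b\,|S^{d-1}|/((2\pi)^d\alpha)$, where $|S^{d-1}|$ is the area of the unit sphere.

\subsubsection{Convergence of the Laplace functional}

\begin{prop}\label{prop:crit}
Assume $d=2\alpha$ and \textup{(T)}. Suppose that $\theta(t)=\la\lambda,\Phi(t,\cdot)\ra$ is continuous on $\R$ and that $\beta\theta<1$. Then
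\[
\LL_T(\Phi)\to\int_{-1}^\tau\frac{\theta(t)}{1-\beta\theta(t)}\,dt .
\]
\end{prop}

\begin{proof}
For $\ell\in[0,1]$ let $Q(t,\ell)=\theta(t)/(1-\beta\ell\theta(t))$. Then
\[
Q(t,\ell)=\theta(t)+\beta\int_0^\ell Q(t,\ell')^2\,d\ell' .
\]
We will show that $L\widehat S(t,z)$ is close to $Q(t/T,\ell)$ when $|z|^\alpha=T^{-\ell}$.

Let $W(t)=(1+t^+/T)^{-2}$, and let $A\ge1$ be a constant to be chosen. Let $t_T\le\tau_TT$ be the largest time such that on $[-T,t_T]$ the solution of \eqref{eq:u} exists and
\begin{equation}\label{eq:boot2}
\|u(t)\|_\infty\le AW(t)/L,\qquad\|u(t)\|_2^2\le AW(t)/L .
\end{equation}
Since $W(t)/L\le1/\log(T\vee t)$, Fact \ref{fact:H} applies. For large $T$ we obtain, on $[-T,t_T]$,
\begin{equation}\label{eq:S}
\|S\|_\infty\le\frac{CW}L,\qquad\|S\|_1\le\frac{CAW}L,\qquad\|S-\Psi-bu^2\|_1=o(1)\frac WL .
\end{equation}
Here and in Step 1 the constants do not depend on $A$.

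\emph{Step 1: rough bounds.} We have $W(t-r)\le4W(t)$ for $0\le r\le(T+t^+)/2$, and $\int_{-T}^\infty W=2T$. Split the integral $u(t)=\int_0^{t+T}\T_rS(t-r)\,dr$ at $r=\sqrt A$ and at $r=(T+t^+)/2$. Using \eqref{eq:S} and $\|p_r\|_\infty=Cr^{-2}$, we get
\begin{equation}\label{eq:sup}
\|u(t)\|_\infty\le C\Big(\sqrt A+\frac A{\sqrt A}+\frac AT\Big)\frac{W(t)}L\le C_1\sqrt A\,\frac{W(t)}L .
\end{equation}
In Fourier variables,
\begin{equation}\label{eq:hat}
\widehat u(t,z)=\int_0^\infty e^{-r|z|^\alpha}\widehat S(t-r,z)\,dr .
\end{equation}
Splitting at $r=(T+t^+)/2$ gives
\begin{equation}\label{eq:hatbound}
|\widehat u(t,z)|\le\frac{CA}L\Big(W(t)\min\big(|z|^{-\alpha},T+t^+\big)+Te^{-(T+t^+)|z|^\alpha/2}\Big).
\end{equation}
For high frequencies we use $\|S\|_2^2\le\|S\|_1\|S\|_\infty$ and $W(t-r)\le(1+r)^2W(t)$. They give
\begin{equation}\label{eq:high}
\|\widehat u(t)\mathbf 1_{\{|z|>1\}}\|_2\le C\int_0^\infty e^{-r}\|S(t-r)\|_2\,dr\le C\sqrt A\,W(t)/L .
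\end{equation}
Now integrate the square of \eqref{eq:hatbound} over $|z|\le1$. Since $W\log(T+t^+)\le WL+C$, we obtain
\begin{equation}\label{eq:rough}
\|u(t)\|_2^2\le C_2A^2\Big(\frac{W(t)^2}L+\frac{W(t)}{L^2}\Big).
\end{equation}

\emph{Step 2: precise asymptotics.} Fix $R\ge2$ and consider $t\le t_T\wedge RT$. Constants may now depend on $A$ and $R$, and all error terms are uniform in $t$ and $\ell$. Define $\ell(y)$ by $|y|^\alpha=T^{-\ell(y)}$. For $\ell\in[0,1]$ put
\begin{align*}
e(\ell)&=\sup\big\{|L\widehat S(t,z)-Q(t/T,\ell)|:\ -T\le t\le t_T\wedge RT,\ \ell(z)=\ell\big\},\\
\delta(\ell)&=\sup_{t\in\R}\int_0^\infty e^{-r}\big|Q(t-rT^{\ell-1},\ell)-Q(t,\ell)\big|\,dr .
\end{align*}
Both functions are bounded uniformly in $T$. As $Q$ is uniformly continuous, $\int_0^1\delta^2\to0$. By \eqref{eq:hat}, for $0\le\ell(y)\le1$,
\begin{equation}\label{eq:point}
\big|L|y|^\alpha\widehat u(t,y)-Q(t/T,\ell(y))\big|\le e(\ell(y))+\delta(\ell(y)).
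\end{equation}

Fix $t$, and fix $z$ with $\ell(z)=\ell\in[0,1]$. Put
\[
f(y)=\widehat u(t,y)\mathbf 1_{\{|y|\ge|z|\}},\qquad U(y)=\frac{Q(t/T,\ell(y))}{L|y|^\alpha}\mathbf 1_{\{|z|\le|y|\le1\}} .
\]
On radial functions, $|y|^{-2\alpha}dy$ becomes $|S^{d-1}|L\,d\ell(y)/\alpha$. Hence
\begin{equation}\label{eq:U}
bL(2\pi)^{-d}\|U\|_2^2=Q(t/T,\ell)-\theta(t/T),
\end{equation}
and \eqref{eq:point} and \eqref{eq:high} give
\begin{equation}\label{eq:fU}
L\|f-U\|_2^2\le C\int_0^\ell e^2+o(1).
\end{equation}

We compare $(\widehat u*\widehat u)(z)$ with $\|U\|_2^2$ in three steps.
\begin{enumerate}
\item By \eqref{eq:hat} and \eqref{eq:S}, $|\widehat u(t,y)|\le C/(L|y|^\alpha)$ for all $y$. If one of $|y|$, $|z-y|$ is less than $|z|$, then $|y|\le2|z|$. The integral $\int_{|y|\le2|z|}|y|^{-\alpha}|z-y|^{-\alpha}dy$ is finite and does not depend on $z$. So $(\widehat u*\widehat u)(z)=(f*f)(z)+O(L^{-2})$.
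\item By the Cauchy--Schwarz inequality,
\[
|f*f-U*U|\le\|f-U\|_2(\|f\|_2+\|U\|_2)\le CL^{-1/2}\|f-U\|_2 .
\]
\item As $U$ is real and even, $(U*U)(z)=\|U\|_2^2-\frac12\|U-U(\cdot-z)\|_2^2$. The last squared norm is $O(L^{-2})$. Indeed, on $3|z|\le|y|\le1-|z|$ we use $|\nabla U(y)|\le CL^{-1}|y|^{-\alpha-1}$. Elsewhere only the values of $U$ on $\{|z|\le|y|\le4|z|\}$ and on $\{1/2\le|y|\le1\}$ enter, and the integral of $U^2$ over each of these sets is $O(L^{-2})$.
\end{enumerate}
By \eqref{eq:S},
\[
L\widehat S(t,z)=\theta(t/T)+O(|z|)+bL(2\pi)^{-d}(\widehat u*\widehat u)(t,z)+o(1).
\]
Together with \eqref{eq:U} and \eqref{eq:fU}, the three steps yield
\[
e(\ell)^2\le CT^{-2\ell/\alpha}+o(1)+C\int_0^\ell e^2 .
\]
Gronwall's inequality gives $\int_0^1e^2\to0$.

Now use \eqref{eq:U} and \eqref{eq:fU} with $\ell=1$. By \eqref{eq:hatbound}, the frequencies $|y|^\alpha<1/T$ contribute $O(L^{-2})$ to $\|u(t)\|_2^2$. Therefore
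\begin{equation}\label{eq:precise}
bL\|u(t)\|_2^2=Q(t/T,1)-\theta(t/T)+o(1),\qquad t\le t_T\wedge RT .
\end{equation}

\emph{Step 3: conclusion.} The function $Q(\cdot,1)-\theta$ is bounded and vanishes outside $[-1,2]$. So we can choose $A\ge4C_1^2$ with $Q(t/T,1)-\theta(t/T)\le bAW(t)/4$ for all $t$. Then choose $R$ with $C_2A(1+R)^{-2}\le1/4$.

For large $T$ both bounds in \eqref{eq:boot2} improve by a factor $2$. For the first this is \eqref{eq:sup}. For the second it follows from \eqref{eq:precise} when $t\le RT$, and from \eqref{eq:rough} when $t\ge RT$. Hence $t_T=\tau_TT$.

Step 2 is valid for every $R$. So \eqref{eq:S} and \eqref{eq:precise} give $L\la\lambda,S(Tt)\ra\to Q(t,1)$ for each $t\in[-1,\tau)$, with the integrable bound $C(1+t^+)^{-2}$. Lemma \ref{lem:laplace} and dominated convergence complete the proof.
\end{proof}

\subsubsection{The rate function}

Let $D=\{\theta\in C[0,1]:\beta\theta<1\}$ and $\Lambda(\theta)=\int_0^1\theta/(1-\beta\theta)\,dt$. For $\theta\in D$ choose continuous functions $\theta^-\le\theta\mathbf 1_{[0,1]}\le\theta^+$ on $\R$. We can take them with values between $\min(\theta\wedge0)$ and $\max(\theta\vee0)$, and equal to $\theta\mathbf 1_{[0,1]}$ outside a small neighbourhood of $\{0,1\}$. Since $\LL_T$ is monotone, Proposition \ref{prop:crit} gives $\LL_T(\theta\otimes\varphi)\to\Lambda(\theta)$.

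Put $\psi(t)=1-\beta\theta(1-t)$, which is an arbitrary positive continuous function. Then $\mu_\theta=\psi^{-2}dt$, and
\[
\beta\big([\mu,\theta]-\Lambda(\theta)\big)=\mu([0,1])+1-\int\psi\,d\mu-\int_0^1\frac{dt}\psi .
\]
We claim that the infimum of $\int\psi\,d\mu+\int dt/\psi$ is $2\int\sqrt\rho\,dt$. It is not smaller, since $\psi\rho+1/\psi\ge2\sqrt\rho$. To approach this value, let $\psi=\eps$ on a Lebesgue null set carrying $\mu_s$, and $\psi=(\rho^{-1/2}\vee\eps)\wedge\eps^{-1}$ elsewhere. Approximate this function in $L^1(\mu+dt)$ by continuous functions with values in $[\eps,\eps^{-1}]$, and let $\eps\to0$. So the function $I$ of Lemma \ref{lem:GE} is
\[
I(\mu)=\frac1\beta\Big(\mu([0,1])+1-2\int_0^1\sqrt\rho\,dt\Big),
\]
which is the formula in the theorem.

Let $k_n$ be the transition kernel at time $1/n$ of Brownian motion reflected in $[0,1]$, and let $\rho_n=k_n\mu+1/n$. These densities are positive and continuous, so each $\rho_n\,dt$ is of the form $\mu_\theta$. They converge weakly to $\mu$. By Jensen's inequality,
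\[
\int\sqrt{\rho_n}\ge\int k_n\sqrt\rho=\int\sqrt\rho .
\]
Hence $\limsup I(\rho_n\,dt)\le I(\mu)$, and Lemmas \ref{lem:GE} and \ref{lem:approx} give the LDP. By Jensen's inequality again, the minimum of $I$ over measures of mass $m$ is $(\sqrt m-1)^2/\beta$. This gives \eqref{eq:up} and \eqref{eq:low}. \qed

\subsection{Proof of Theorem \ref{thm:sharp}}

\paragraph*{Lower deviations.} We use only $\Phi\le0$, and we do not truncate the branching law. The first part of the proof of Lemma \ref{lem:approx} does not need (T). The function $u=\omega-1$ takes values in $[-1,0]$. It solves \eqref{eq:u} at all times, with $H(u)=V(F(1+u)-1-u)$. Since $M<\infty$, we have $H(u)=(b+o(1))u^2$ as $u\uparrow0$. This replaces Fact \ref{fact:H}, which was the only use of (T) in Propositions \ref{prop:int} and \ref{prop:crit}.

So the logarithmic Laplace functionals converge to $\Lambda(\theta)$ for all constants $\theta<0$. In both regimes $\Lambda'$ maps $(-\infty,0)$ onto $(0,1)$. Chebyshev's inequality gives the upper bound in \eqref{eq:low}. For the lower bound, tilt as in Lemma \ref{lem:GE} by the $\theta$ with $\Lambda'(\theta)=m'<m$, and let $m'\uparrow m$.

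\paragraph*{Necessity of (T).} If (T) fails, there are $c_0<\infty$ and integers $k_n\to\infty$ with $\PP(\xi>k_n)\ge e^{-c_0a_{k_n}}$. Take a ball $B$ and $t_0>0$, and put
\[
G=\inf_{x\in B}\int_0^{t_0}\T_s\varphi(x)\,ds>0 .
\]
Select one of the initial particles. With probability at least $c\,\PP(\xi>k_n)$, it branches in $B$ before time $1$ and has more than $k_n$ children. Consider the occupation times of the families of these children during the next $t_0$ units of time. Given the place of birth, they are independent, with mean at least $G$ and uniformly bounded variance. So their sum is at least $Gk_n/2$ with conditional probability tending to one.

Take $T=Gk_n/(2m)$, and set $\gamma=1$ if $d=2\alpha$. Then $a_{k_n}/a_T\to(2m/G)^\gamma$, and we obtain
\[
\limsup_{T\to\infty}a_T^{-1}\log\PP(Y_T(1)\ge m)\ge-c_0(2m/G)^\gamma .
\]
If $d<2\alpha$, this contradicts \eqref{eq:up} for large $m$, because $\gamma<1$ and $J(m)\sim\theta_\tau m$.

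If $d=2\alpha$, let $B$ have radius $r$, and take $\varphi=\mathbf 1_B/\lambda(B)$ and $t_0=r^\alpha$. By scaling, $G=cr^{\alpha-d}$, which exceeds $2c_0\beta$ for small $r$. Since $J(m)\sim m/\beta$, this again contradicts \eqref{eq:up} for large $m$. \qed

\section{Appendix}

We prove the two technical facts used above. Throughout, $1/2<\kappa<1$.

\begin{fact}\label{fact:int}
For $\nu>1$ and $0\le s_0\le t$,
\[
\int_{s_0}^t(t-s)^{-\kappa}(1+s)^{-\nu}ds\le C(1+s_0)^{1-\nu}(1+t)^{-\kappa}.
\]
For $\nu=1$ and $s_0=0$ the integral is at most $C(1+t)^{-\kappa}\log(2+t)$.
\end{fact}

\begin{proof}
The substitution $1+s=(1+s_0)(1+s')$ reduces the claim to $s_0=0$. For $t\le1$ the integral is bounded. For $t>1$ split it at $t/2$. The two parts are at most $Ct^{-\kappa}\int_0^t(1+s)^{-\nu}ds$ and $Ct^{1-\kappa-\nu}$.
\end{proof}

\begin{fact}\label{fact:lin}
Let $0<t_0\le\infty$, and let $q\in\X_{t_0}$ satisfy $\|q\|_*\le A$.
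\begin{enumerate}
\item[(i)] The operator $w\mapsto w-\G(qw)$ is invertible on $\X_{t_0}$. The norm of its inverse is bounded by a constant depending only on $A$.
\item[(ii)] Let $w\in\X_{t_0}$ solve $w=\G\sigma+\G(qw)$, where the $\sigma_s$ are nonnegative measures with $\|\sigma_s\|_1\le C(1+s)^{-2\kappa}$. Then $w\ge0$, and
\[
\la\lambda,w(t')\ra\ge c\,\la\lambda,w(t)\ra,\qquad t\le t'\le t_0 .
\]
The constant $c>0$ depends only on an upper bound for $\|q^-\|_*$. The value at $t'=\infty$ is understood as a limit.
\end{enumerate}
\end{fact}

\begin{proof}
(i) By \eqref{eq:smooth} and Fact \ref{fact:int}, the operator $w\mapsto\G(qw)$ has norm at most $CA$. Its part coming from times $s\ge s_0$ has norm at most $CA(1+s_0)^{1-2\kappa}$. Choose $s_0$ so that this is at most $1/2$. Cut $[0,s_0]$ into finitely many intervals, so short that the part coming from each of them also has norm at most $1/2$. The number of intervals depends only on $A$. Solve the equation on these intervals successively, and then on $[s_0,t_0]$, by Neumann series.

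(ii) We may assume $t_0<\infty$. Suppose first that $q$ is bounded. The Feynman--Kac formula shows that $w\ge0$, and that $w(t')$ is at least the image of $w(t)$ under the Feynman--Kac propagator. By the symmetry of $\eta$,
\[
\la\lambda,w(t')\ra\ge\int w(t,y)\,\E\exp\Big(\int_t^{t'}q(s,\eta^y_{s-t})\,ds\Big)dy .
\]
By Jensen's inequality, the expectation is at least
\[
\exp\Big(-\int_t^{t'}\|p_{s-t}\|_2\|q^-(s)\|_2\,ds\Big)\ge\exp\Big(-C\|q^-\|_*\int_0^\infty r^{-\kappa}(1+r)^{-\kappa}dr\Big)=:c>0 .
\]
For general $q$ let $q_n=(q\wedge n)\vee(-n)$. The range of $q$ is compact in $L^2$, so $q_n\to q$ in $\X_{t_0}$. By (i) the corresponding solutions $w_n$ converge to $w$ in $\X_{t_0}$. Then $q_nw_n\to qw$ in $L^1$, uniformly in time, so the masses converge too.
\end{proof}

\end{document}
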